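\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\CFA}{\Sigma_n\text{-}\mathrm{CFA}_{<\kappa}(\Gamma)}

\title{$\Sigma_n$-correct Forcing Axioms\\ by Iterating Least Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Goodman's theorem that the $\Sigma_n$-correct forcing
axiom for any $n$-nice forcing class can be forced from a cardinal supercompact
for $C^{(n-1)}$. Each stage of the iteration forces with a single counterexample
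to the axiom, chosen arbitrarily among those of least rank. The proof uses no
Laver function, lottery sum, or normal measure, and it never leaves the final
forcing extension.
\end{abstract}

\section*{Introduction}

The subject of this paper is the main theorem of Goodman's dissertation
(\cite{goodman}, Theorem 3.1.6): if $\kappa$ is supercompact for $C^{(n-1)}$ and
$\Gamma$ is an $n$-nice forcing class, then some $\kappa$-cc poset in $\Gamma$ of
size $\kappa$ forces the $\Sigma_n$-correct forcing axiom $\CFA$. Goodman adapts
Baumgartner's consistency proof for PFA. To do so he needs:
\begin{itemize}
\item a description of supercompactness for a class by normal measures
\item a Laver function for the resulting embeddings
\item a way to make one embedding both guess a given set and keep a given
$\Sigma_n$ statement true in its target model
\item a factorization of the image of the iteration, a lift of the embedding in a
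further forcing extension, and a proof that a piece of the lift lies in the
target model.
\end{itemize}
The proof here replaces these with one reflection lemma. Its iteration is defined
without mention of large cardinal embeddings or of $C^{(n-1)}$: whenever the axiom
fails at stage $\alpha$, force with a counterexample of least rank.

The closest earlier argument is Holy's short consistency proof for PFA
\cite{holy}, which combines Magidor's small embeddings \cite{magidor} with Apter's
idea of iterating minimal counterexamples \cite{apter}. I use both ideas. Two
things prevent that argument from applying directly. It uses lottery sums, and an
$n$-nice class need not be closed under these, as the ccc posets show. Also, being
a counterexample to $\CFA$ is the conjunction of a $\Sigma_n$ statement and a
$\Pi_n$ statement, while the available embeddings reflect only $\Sigma_n$
statements.

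The first difficulty is avoided as in Laver's diagonal argument \cite{laver}: it is
enough to refute whichever counterexample was actually chosen. The second is
resolved by composing with the small embedding. By persistence, composition turns
a witness to the axiom at stage $\alpha$ into a witness in the final model, and
this gives the missing $\Pi_n$ reflection. The same composition turns the generic
filter added at stage $\alpha$ into a witness, so one verification serves both
halves of the proof. The use of persistence along tails of an iteration comes from
the work of Stavi and V\"a\"an\"anen \cite{sv} and Hamkins \cite{hamkins} on
maximality principles, and is also part of Goodman's proof.

Section \ref{sec:prelim} fixes notation and recalls the $n$-nice classes. Section
\ref{sec:refl} derives the reflection lemma from the definition of
supercompactness for $C^{(n-1)}$. Section \ref{sec:cfa} states the axiom and proves
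the theorem. The appendix checks the routine facts about formula complexity and
ranks of names. Only definitions are taken from \cite{goodman}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Fix an integer $n\geq 1$. Following Bagaria \cite{bagaria}, $C^{(m)}$ denotes the
class of ordinals $\theta$ with $V_\theta\prec_{\Sigma_m}V$, which is closed and
unbounded by the reflection theorem. A $\Sigma_n$ formula which occurs as a
mathematical object is identified with its code in $\omega$ and evaluated by the
$\Sigma_n$ truth predicate, which is itself $\Sigma_n$. The interpretation
$\dot a^F=\{\tau^F\mid\exists p\in F\ \langle\tau,p\rangle\in\dot a\}$ makes sense
for any sets $\dot a$ and $F$. Other terminology is as in Jech \cite{jech}.

We use two standard facts about forcing, whose proofs are recalled in the appendix.
\begin{enumerate}[(F1)]
\item If $\psi$ is $\Sigma_n$, then $p\Vdash_\PP\psi(\vec\tau)$ is a $\Sigma_n$
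relation of $p$, $\PP$, and $\vec\tau$.
\item If $\eta$ is an uncountable cardinal, $\PP\in V_\eta$, and $G\subseteq\PP$
is $V$-generic, then $V_\eta^{V[G]}$ consists of the interpretations of the
$\PP$-names in $V_\eta$. If $\eta$ is inaccessible, every name forced to have rank
below $\eta$ is forced to equal a name in $V_\eta$.
\end{enumerate}

\subsection{Nice Forcing Classes}

A forcing class $\Gamma$ is given by a definition, which is reinterpreted in each
forcing extension. Posets may have equivalent conditions, and duplicating a
condition does not affect membership in $\Gamma$. In an iteration we identify a
condition with its extensions by trivial coordinates. Thus direct limits are
unions, and $G_\beta=G\cap\PP_\beta$.

\begin{definition}
(Goodman) A forcing class $\Gamma$, with its associated notion of support, is
$n$-nice iff:
\begin{enumerate}[(N1)]
\item $\Gamma$ is $\Sigma_n$-definable and always contains the trivial forcing.
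\item Whenever $\delta$ is inaccessible and
$\langle\PP_\beta,\dot\QQ_\beta\mid\beta<\delta\rangle$ is an iteration of posets
in $\Gamma\cap V_\delta$ with this support, its limit $\PP_\delta$ is in $\Gamma$,
and each $\PP_\beta$ forces $\PP_\delta/\PP_\beta\in\Gamma$.
\item If in addition every $\PP_\beta$ for $\beta<\delta$ lies in $V_\delta$, then
$\PP_\delta$ is the direct limit and is $\delta$-cc.
\item The members of $\Gamma$ preserve $\omega_1$, and $\Gamma$ is closed under
restrictions and two-step iterations.
\end{enumerate}
\end{definition}

We will not need (N4). Conditions of an iteration are sequences of names for
conditions in the iterands. So if $\delta$ is inaccessible and all the names
$\dot\QQ_\beta$ lie in $V_\delta$, then by induction $\PP_\beta\in V_\delta$ for
all $\beta<\delta$, and (N3) applies.

\section{\texorpdfstring{Large Cardinals and $\Sigma_n$ Reflection}{Large Cardinals and Sigma-n Reflection}}
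\label{sec:refl}

\subsection{\texorpdfstring{Supercompactness for $C^{(n-1)}$}{Supercompactness for C(n-1)}}

\begin{definition}
A cardinal $\kappa$ is supercompact for a class $A$ iff for each cardinal $\nu$
there is an elementary $j:V\to M$ into an inner model closed under
$\nu$-sequences, with critical point $\kappa$, such that $j(\kappa)>\nu$ and
$j(A\cap V_\kappa)\cap V_\nu=A\cap V_\nu$.
\end{definition}

The first lemma is the easy direction of Magidor's characterization of
supercompactness. Versions for correct cardinals appear in Bagaria and Poveda
\cite{bp}, Boney \cite{boney}, and Section 2.3 of \cite{goodman}.

\begin{lemma}
\label{lem:small}
(cf.\ Magidor \cite{magidor}) Let $\kappa$ be supercompact for $C^{(n-1)}$, let
$\theta\in C^{(n)}$ be a cardinal above $\kappa$, and let $x\in V_\theta$. There
are an inaccessible $\alpha$, a cardinal $\eta$ with $\alpha<\eta<\kappa$, and an
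elementary $k:V_\eta\to V_\theta$ such that $k$ is the identity on $V_\alpha$,
$k(\alpha)=\kappa$, $x\in\rng(k)$, and
\begin{equation}
\label{eq:ground}
V\models\psi(k(\vec u))\quad\Longrightarrow\quad V\models\psi(\vec u)
\end{equation}
for all $\Sigma_n$ formulas $\psi$ and all $\vec u$ in $V_\eta$.
\end{lemma}

\begin{proof}
Take $j:V\to M$ as in the definition, with $\nu>|V_\theta|$. Then
$V_\theta^M=V_\theta$, $j\restriction V_\theta\in M$, and
$\theta\in j(C^{(n-1)}\cap\kappa)$. Hence $\kappa$, $\theta$, and
$j\restriction V_\theta$ show that $M$ satisfies:
\begin{quote}
there are an inaccessible $\alpha$, a cardinal $\eta>\alpha$ in
$j(C^{(n-1)}\cap\kappa)$, and an elementary $k:V_\eta\to j(V_\theta)$ which is the
identity on $V_\alpha$, sends $\alpha$ to $j(\kappa)$, and has $j(x)$ in its range.
\end{quote}
The elementarity of $j$ gives $\alpha$, $\eta$, and $k$ in $V$, with
$\eta\in C^{(n-1)}\cap\kappa$. If $\psi(k(\vec u))$ is true, it holds in $V_\theta$
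because $\theta\in C^{(n)}$, so $\psi(\vec u)$ holds in $V_\eta$. Since $V_\eta$ is
correct about $\Pi_{n-1}$ formulas, $\psi(\vec u)$ is true.
\end{proof}

\subsection{Reflection After an Iteration}

This property survives any of the iterations under consideration. We use the usual
formula for lifting an embedding, which here requires no further forcing.

\begin{lemma}
\label{lem:refl}
(Reflection Lemma) Let $\kappa$ be supercompact for $C^{(n-1)}$, let $\Gamma$ be
$n$-nice, and let $\PP_\kappa$ be the limit of an iteration as in (N2) with all
$\dot\QQ_\beta\in V_\kappa$. Suppose $G\subseteq\PP_\kappa$ is $V$-generic and
$y\in V[G]$. Then there are infinite limit ordinals $\alpha<\eta<\kappa$ and a
function $e\in V[G]$ with domain $V_\eta^{V[G_\alpha]}$ such that $e$ is the
identity on $\alpha$, $e(\alpha)=\kappa$, $y\in\rng(e)$, and
\begin{equation}
\label{eq:refl}
V[G]\models\psi(e(\vec u))\quad\Longrightarrow\quad
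V[G_\alpha]\models\psi(\vec u)
\end{equation}
for all $\Sigma_n$ formulas $\psi$ and all $\vec u$ in the domain of $e$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:small} to get $k:V_\eta\to V_\theta$ whose range contains a
name for $y$ and the sequence
$s=\langle\PP_\beta,\dot\QQ_\beta\mid\beta<\kappa\rangle$. Since
$k(V_\alpha)=V_\kappa$ and $k$ is the identity on $V_\alpha$, we have
$\rng(k)\cap V_\kappa=V_\alpha$. In particular $s(\beta)\in V_\alpha$ for all
$\beta<\alpha$, and $k(s\restriction\alpha)=s$. By (N3) both $\PP_\alpha$ and
$\PP_\kappa$ are direct limits, so $k(\PP_\alpha)=\PP_\kappa$.

Let $\vec\tau$ be $\PP_\alpha$-names in $V_\eta$, and suppose
$V[G]\models\psi(k(\vec\tau)^G)$, where $\psi$ is $\Sigma_n$. Then $G$ meets the
open set
\[
D=\{p\in\PP_\kappa\mid p\Vdash_{\PP_\kappa}\psi(k(\vec\tau))\}.
\]
By (F1) and $\theta\in C^{(n)}$, this set is definable in $V_\theta$ from
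parameters in $\rng(k)$. So $\rng(k)$ contains a maximal antichain $A$ of $D$, and
there is some $p\in G\cap A$. The $\kappa$-cc gives $A\in V_\kappa$, hence
$A\in V_\alpha$. Thus $k(p)=p$, and so $p\in G_\alpha$. Now (F1) and
\eqref{eq:ground} give $p\Vdash_{\PP_\alpha}\psi(\vec\tau)$, whence
$V[G_\alpha]\models\psi(\vec\tau^{\,G_\alpha})$.

Set $e(\tau^{G_\alpha})=k(\tau)^G$ for $\PP_\alpha$-names $\tau\in V_\eta$. The
previous paragraph, applied to the formula $u\neq v$, shows that $e$ is well
defined, and applied to arbitrary $\psi$ it gives \eqref{eq:refl}. The domain of
$e$ is $V_\eta^{V[G_\alpha]}$ by (F2), and its range contains $y$. Check names show
that $e$ agrees with $k$ on the ordinals up to and including $\alpha$.
\end{proof}

\section{\texorpdfstring{$\Sigma_n$-correct Forcing Axioms}{Sigma-n-correct Forcing Axioms}}
\label{sec:cfa}

\subsection{Statement}

It is convenient to name the conclusion of the axiom separately from its
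hypothesis.

\begin{definition}
Let $\delta$ be an ordinal and $z=(H,X,\QQ,\dot a,b,\phi)$ a tuple in which $\phi$
is a $\Sigma_n$ formula with two free variables. A $\delta$-witness for $z$ is a
triple $(N,\sigma,F)$ such that:
\begin{enumerate}[(W1)]
\item $N$ is a transitive set and $\sigma:N\to H$ is elementary
\item $X\cup\{\QQ,\dot a,b\}\subseteq\rng(\sigma)$, and $\rng(\sigma)\cap\delta$
is transitive
\item $F$ is an $N$-generic filter on $\sigma^{-1}(\QQ)$
\item $\phi(\sigma^{-1}(\dot a)^F,\sigma^{-1}(b))$ holds
\item $|N|<\delta$.
\end{enumerate}
\end{definition}

A formula $\phi$ is $\Gamma$-persistent in a model if that model satisfies
\[
\forall u,v\ \bigl(\phi(u,v)\rightarrow
\forall\QQ\in\Gamma\ \Vdash_\QQ\phi(\check u,\check v)\bigr),
\]
and is provably $\Gamma$-persistent if ZFC proves this sentence.

\begin{definition}
(Goodman) For $\kappa$ regular and uncountable, $\CFA$ asserts that
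$(H_\gamma,X,\QQ,\dot a,b,\phi)$ has a $\kappa$-witness whenever $\gamma>\kappa$ is
regular, $X\cup\{\QQ,\dot a,b\}\subseteq H_\gamma$, $|X|<\kappa$, $\QQ\in\Gamma$,
$\dot a$ is a $\QQ$-name, and $\phi$ is a provably $\Gamma$-persistent $\Sigma_n$
formula with $\Vdash_\QQ\phi(\dot a,\check b)$.
\end{definition}

As in Goodman's theorem, this is a scheme with one axiom for each $\phi$ (see
\cite{goodman}, Section 3.5). To treat all these formulas at once, define in $V$
the set $\Phi\subseteq\omega$ of $\Sigma_n$ formulas which are $\Gamma$-persistent
in every set forcing extension of $V$. Each provably $\Gamma$-persistent $\Sigma_n$
formula belongs to $\Phi$. The next definition will be used in forcing extensions
of $V$, always with this same set $\Phi$.

\begin{definition}
A tuple $z=(H,X,\QQ,\dot a,b,\phi)$ is a $\delta$-instance iff $H$ is a transitive
set, $X\cup\{\QQ,\dot a,b\}\subseteq H$, $|X|<\delta$, $\QQ\in\Gamma$, $\dot a$ is
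a $\QQ$-name, $\phi\in\Phi$, and $\Vdash_\QQ\phi(\dot a,\check b)$. We call $\QQ$
the poset of $z$. A $\delta$-counterexample is a $\delta$-instance with no
$\delta$-witness.
\end{definition}

If $\kappa$ is regular and uncountable and there are no $\kappa$-counterexamples,
then $\CFA$ holds. The statement ``$z$ has a $\delta$-witness'' is $\Sigma_n$ in
$z$ and $\delta$. So is ``$z$ is a $\delta$-instance'', apart from the clause
$\phi\in\Phi$, which does not depend on the model. Both computations are in the
appendix.

\subsection{Consistency}

\begin{theorem}
\label{thm:main}
(Goodman) Let $\kappa$ be supercompact for $C^{(n-1)}$ and let $\Gamma$ be
$n$-nice. Then some $\kappa$-cc poset $\PP_\kappa\in\Gamma$ of size $\kappa$ forces
$\CFA$.
\end{theorem}

\begin{proof}
Define an iteration of length $\kappa$, with the support associated to $\Gamma$, by
letting $\dot\QQ_\alpha$ be a name for which $\PP_\alpha$ forces:
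\begin{quote}
if there is an $\alpha$-counterexample of rank below $\kappa$, then
$\dot\QQ_\alpha$ is the poset of some $\alpha$-counterexample of least rank;
otherwise $\dot\QQ_\alpha$ is trivial.
\end{quote}
By the maximal principle and (F2) there is such a name in $V_\kappa$, and we take
the first one in a fixed well-ordering of $V_\kappa$. By (N2) and (N3),
$\PP_\kappa$ is in $\Gamma$ and is $\kappa$-cc, so it preserves the regularity of
$\kappa$. It is a subset of $V_\kappa$, so it has size $\kappa$, after duplicating
the weakest condition if necessary.

Let $G\subseteq\PP_\kappa$ be $V$-generic, and suppose toward a contradiction that
$y$ is a $\kappa$-counterexample in $V[G]$. Take $\alpha$, $\eta$, and $e$ from the
Reflection Lemma, and write $y=e(\bar y)$.

Applying \eqref{eq:refl} to a $\Delta_1$ relation and its negation shows that $e$
preserves such relations in both directions. So $e$ is injective and commutes with
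forming tuples. Since satisfaction in a set is $\Delta_1$, the map
$e\restriction H:H\to e(H)$ is elementary for each transitive $H$ in the domain of
$e$. Finally, $e(X)=e[X]$ whenever $X$ is in the domain and $|X|<\alpha$ in
$V[G_\alpha]$. Indeed, if $f$ maps $\xi<\alpha$ onto $X$, then $e(f)$ maps $\xi$
onto $e(X)$, and $e(f)(i)=e(f(i))$ for $i<\xi$.

\begin{claim}
Let $z=(H,X,\QQ,\dot a,b,\phi)$ be an $\alpha$-instance in $V[G_\alpha]$ of rank
below $\eta$. Then $e(z)$ has a $\kappa$-witness in $V[G]$, provided that either
\begin{enumerate}[(a)]
\item $z$ has an $\alpha$-witness in $V[G_\alpha]$, or
\item $\QQ=\dot\QQ_\alpha^{G_\alpha}$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
In case (a), let $(N,\sigma,F)$ be an $\alpha$-witness for $z$ and put
$\beta=\alpha$. In case (b), let $N=H$, let $\sigma$ be the identity, let $F$ be
the $V[G_\alpha]$-generic filter on $\QQ$ added at stage $\alpha$, and put
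$\beta=\alpha+1$. Either way, (W1)--(W4) hold for $z$ and $\delta=\alpha$ in
$V[G_\beta]$. We check that in $V[G]$ the triple $(N,e\circ\sigma,F)$ is a
$\kappa$-witness for
\[
e(z)=(e(H),\,e[X],\,e(\QQ),\,e(\dot a),\,e(b),\,\phi).
\]

The map $e\circ\sigma:N\to e(H)$ is elementary, and its range includes
$e[X]\cup\{e(\QQ),e(\dot a),e(b)\}$. Since $e$ is the identity on $\alpha$ and
$e(\alpha)=\kappa$, the set $\rng(e\circ\sigma)\cap\kappa=\rng(\sigma)\cap\alpha$
is transitive. This gives (W1) and (W2). The preimages of $e(\QQ)$, $e(\dot a)$,
$e(b)$ under $e\circ\sigma$ are the preimages of $\QQ$, $\dot a$, $b$ under
$\sigma$, so (W3) and (W4) say just what they said before. Of these, (W3) is
absolute, and (W4) remains true because $\phi\in\Phi$ and, by (N2), $V[G]$ is an
extension of $V[G_\beta]$ by a poset in $\Gamma^{V[G_\beta]}$. Lastly
$|N|\leq|H|\leq|V_\eta^V|<\kappa$ by (F2), which is (W5).
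\end{proof}

Since $y$ is a $\kappa$-instance in $V[G]$ and $e$ fixes formulas, \eqref{eq:refl}
shows that $\bar y$ is an $\alpha$-instance in $V[G_\alpha]$. By case (a) it has no
$\alpha$-witness there. Thus $V[G_\alpha]$ has an $\alpha$-counterexample of rank
below $\eta$. By the definition of the iteration, $\dot\QQ_\alpha^{G_\alpha}$ is
then the poset of some $\alpha$-counterexample $z$ of rank below $\eta$, possibly
different from $\bar y$.

By case (b), $e(z)$ has a $\kappa$-witness in $V[G]$. This is a $\Sigma_n$
statement about $e(z)$ and $e(\alpha)$, so by \eqref{eq:refl}, $z$ has an
$\alpha$-witness in $V[G_\alpha]$. This contradicts the fact that $z$ is an
$\alpha$-counterexample there.
\end{proof}

The duplication of conditions matters only for degenerate classes, such as the
class of trivial forcings. It is unnecessary whenever $\Gamma^{V[G]}$ has an
atomless member $\QQ$. For suppose that $|\PP_\kappa|<\kappa$. Then $\kappa$ is
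inaccessible in $V[G]$, and $\PP_\kappa=\PP_\beta$ for some $\beta<\kappa$. The
Reflection Lemma, applied to $(\QQ,\beta)$, gives $\alpha>\beta$ and an atomless
poset in $\Gamma^{V[G_\alpha]}=\Gamma^{V[G]}$ of rank below $\kappa$. This poset
has fewer than $\kappa$ dense subsets, so the axiom yields a filter meeting them
all, which is impossible.

\appendix

\section{Formula Complexity and Ranks of Names}

The following are $\Delta_1$, provably in ZFC, because they are defined by absolute
recursions: satisfaction in a set structure, being a $\PP$-name, the operations
$b\mapsto\check b$ and $(\dot a,F)\mapsto\dot a^F$, and the forcing relation for a
$\Delta_0$ formula.

\medskip
\noindent\emph{Proof of (F1).}
A condition forces $\forall x\,\chi(x)$ iff it forces $\chi(\tau)$ for every name
$\tau$. By the maximal principle, it forces $\exists x\,\chi(x)$ iff it forces
$\chi(\tau)$ for some name $\tau$. So forcing a $\Sigma_n$ formula is expressed by
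the same quantifier prefix followed by a $\Delta_1$ matrix.

\medskip
\noindent\emph{``$z$ has a $\delta$-witness'' is $\Sigma_n$.}
Quantify existentially over $N$, $\sigma$, $F$, the three preimages, the set
$\sigma^{-1}(\dot a)^F$, and a map from an ordinal below $\delta$ onto $N$. What
remains is $\Delta_1$, except for one positive occurrence of the $\Sigma_n$ truth
predicate in (W4).

\medskip
\noindent\emph{``$z$ is a $\delta$-instance'', without the clause $\phi\in\Phi$, is
$\Sigma_n$.}
The clause $|X|<\delta$ is $\Sigma_1$, and $\QQ\in\Gamma$ is $\Sigma_n$ by (N1).
The clause $\Vdash_\QQ\phi(\dot a,\check b)$ is $\Sigma_n$ by (F1) applied to the
truth predicate. The other clauses are $\Delta_1$.

\medskip
\noindent\emph{Proof of (F2).}
The rank of $\tau^G$ is at most that of $\tau$, which gives one inclusion. For the
other, put $T_0=\emptyset$ and $T_{\xi+1}=\mathcal P(T_\xi\times\PP)$, taking
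unions at limits. Each step adds only finitely much to the larger of the ranks of
$T_\xi$ and $\PP$, so $T_\xi\in V_\eta$ for $\xi<\eta$. By induction, every element
of $V_\xi^{V[G]}$ has a name in $T_\xi$: if $\dot x^G\subseteq V_\xi^{V[G]}$, then
$\dot x^G$ is also named by
\[
\{\langle\tau,p\rangle\in T_\xi\times\PP\mid p\Vdash\tau\in\dot x\}\in T_{\xi+1}.
\]
If $\eta$ is inaccessible and $\dot x$ is forced to have rank below $\eta$, then,
as $|\PP|<\eta$, a single $\xi<\eta$ works for every $G$. The displayed name is
then forced to equal $\dot x$.

\begin{thebibliography}{99}

\bibitem{apter} A. W. Apter, Removing Laver functions from supercompactness
arguments, \emph{Mathematical Logic Quarterly} 51 (2005), 154--156.

\bibitem{bagaria} J. Bagaria, $C^{(n)}$-cardinals, \emph{Archive for Mathematical
Logic} 51 (2012), 213--240.

\bibitem{bp} J. Bagaria and A. Poveda, More on the preservation of large cardinals
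under class forcing, arXiv:1810.09195.

\bibitem{boney} W. Boney, Model theoretic characterizations of large cardinals,
\emph{Israel Journal of Mathematics} 236 (2020), 133--181.

\bibitem{goodman} B. Goodman, \emph{$\Sigma_n$-correct Forcing Axioms}, Ph.D.
dissertation, The City University of New York, 2024, arXiv:2405.09674.

\bibitem{hamkins} J. D. Hamkins, A simple maximality principle, \emph{Journal of
Symbolic Logic} 68 (2003), 527--550.

\bibitem{holy} P. Holy, A short forcing argument for the proper forcing axiom using
Magidor's characterization of supercompactness, note,
\url{https://www.dmg.tuwien.ac.at/holy/magidor-pfa.pdf}.

\bibitem{jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer,
2003.

\bibitem{laver} R. Laver, Making the supercompactness of $\kappa$ indestructible
under $\kappa$-directed closed forcing, \emph{Israel Journal of Mathematics} 29
(1978), 385--388.

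\bibitem{magidor} M. Magidor, On the role of supercompact and extendible cardinals
in logic, \emph{Israel Journal of Mathematics} 10 (1971), 147--157.

\bibitem{sv} J. Stavi and J. V\"a\"an\"anen, Reflection principles for the
continuum, in \emph{Logic and Algebra}, Contemporary Mathematics 302, American
Mathematical Society, 2002, 59--84.

\end{thebibliography}

\end{document}
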